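# A finite-difference proof of the Abels–Kassmann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Kassmann treated the Cauchy problem in Hölder–Zygmund spaces, and the martingale problem, for stable-like operators with Hölder continuous kernels. We give a short elementary proof of their two main theorems. The Schauder estimate is obtained by evaluating the equation at a maximum of a fourth difference of the solution. For order $\alpha=1$, one assertion of the original statement, the regularity of $\partial_tu$, is false without a further condition. We give the necessary and sufficient condition, and prove all the other assertions without it.

## 1. Results

Let $0<\alpha<2$ and $0<\tau<1$. Write $\delta_hu(x)=u(x+h)-u(x)$ and

$$
Lu(x)=\int_{\mathbb R^n}D_yu(x)\,k(x,y)\,dy,\qquad
D_yu=\begin{cases}\delta_yu,&\alpha<1,\\ \delta_yu-\mathbf 1_{\{|y|<2\}}\,y\cdot\nabla u,&\alpha\ge1.\end{cases}
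$$

The kernel $k\ge0$ is measurable. Put $K(y)=\|k(\cdot,y)\|_{C^\tau}$. We assume throughout that, for some $c_0,c_1>0$ and $r_0\in(0,1]$,

$$
k(x,y)\ge c_0|y|^{-n-\alpha}\quad\text{for }0<|y|\le r_0, \tag{H1}
$$

$$
K(y)\le c_1|y|^{-n-\alpha}\quad\text{for }0<|y|\le1,\qquad \int_{|y|>1}K(y)\,dy<\infty. \tag{H2}
$$

The standing assumptions (1.3)–(1.7) of [AK] imply (H1) and (H2). There $k=k_1+k_2$, where $k_1$ obeys both bounds, and $k_2$ has an integrable tail and is $O(|y|^{-n-\alpha'})$ in $C^\tau$ with $\alpha'<\alpha$. We do not need the $n+1$ derivatives in $y$ assumed in [AK].

**Notation.** The supremum norm is $\|\cdot\|_0$, and $C_0$ is the space of continuous functions vanishing at infinity. For $\sigma>0$, $\|\cdot\|_\sigma$ is the norm of the Hölder–Zygmund space $\mathcal C^\sigma(\mathbb R^n)$. The closure of $C_c^\infty$ in this space is $X^\sigma$; it is called $\mathcal C_0^\sigma$ in [AK].

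Fix $T>0$. We abbreviate $C([0,T];X)$ to $C(X)$, and similarly for $C^1$, $C^\theta$ and $C^{1,\theta}$. For functions of $(t,x)$, the norm $\|u\|_\sigma$ means $\sup_t\|u(t)\|_\sigma$. Let

$$
U^\sigma=\{u\in C(X^\sigma)\cap C^1(C_0):u(0)=0\}.
$$

For $\alpha\ge1$ and $0<r\le 1$, put $b_r(x)=\int_{r<|y|<2}y\,k(x,y)\,dy$. Consider the condition

$$
\alpha\ne1,\qquad\text{or}\qquad \alpha=1\ \text{ and }\ \sup_{0<r\le1}\|b_r\|_0<\infty. \tag{B}
$$

**Theorem 1.** *Let $0<s<\tau$ and $0<\theta<1$.*

*(a) For every $f\in C(X^s)$ there is a unique $u\in U^{s+\alpha}$ with $\partial_tu-Lu=f$. It satisfies $\|u\|_{s+\alpha}\le C\|f\|_s$. If $f\ge0$, then $u\ge0$.*

*(b) If $f\in C^\theta(X^s)$ and $f(0)=0$, then $u\in C^\theta(X^{s+\alpha})$. If (B) holds, then also $u\in C^{1,\theta}(X^s)$.*

Let $\Pi$ be the coordinate process on the space of càdlàg paths $[0,\infty)\to\mathbb R^n$, with natural filtration $(\mathcal F_t)$.

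**Theorem 2.** *The martingale problem for $(L,C_c^\infty)$ is well posed. That is, for each probability measure $\mu$ on $\mathbb R^n$ there is exactly one law under which $\Pi_0$ has distribution $\mu$ and $\phi(\Pi_t)-\int_0^tL\phi(\Pi_{t'})\,dt'$ is a martingale for every $\phi\in C_c^\infty$.*

**Theorem 3.** *If (B) fails, then for all $T,s,\theta$ as above there is $f\in C^\theta(X^s)$ with $f(0)=0$ whose solution is not in $C^{1,\theta}(X^s)$.*

Theorem 2 contains [AK, Theorem 1.2]. Theorem 1.1 of [AK] asserts existence, uniqueness and preservation of nonnegativity in $C^{1,\theta}(X^s)\cap C^\theta(X^{s+\alpha})$, for $f$ as in (b). It is stated without (B), but its hypotheses do not imply (B) when $\alpha=1$; see Section 8. By Theorem 3, **Theorem 1 proves that statement for every kernel for which it is true.**

## 2. Earlier work and what is new

The proof in [AK] constructs a parametrix from pseudodifferential operators with non-smooth symbols and then uses analytic semigroups. Mikulevičius and Pragarauskas [MP] allowed kernels that are only measurable in $y$. They used earlier results for homogeneous kernels, the Itô–Wentzell formula and a partition of unity. Elliptic estimates for such kernels are due to Bass [Ba] and Dong and Kim [DK].

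The shortest approach I know applies the frequency-localized maximum principle of Wang and Zhang [WZ] to Littlewood–Paley blocks and estimates a commutator. See Zhang and Zhao [ZZ], Ling and Zhao [LZ1], Cheng, Hao and Zhang [CHZ], and Li and Zhao [LZ2]. In [LZ1, LZ2] the localized principle is proved by contradiction, using compactness and the analyticity of band-limited functions. This literature also covers drifts and degenerate jump measures, which we do not consider.

For $\alpha=1$, [MP] and [LZ1] assume that the first moments of the principal kernel vanish on annuli. Szczypkowski [Sz] constructs heat kernels assuming that $b_r$ is bounded in a Hölder norm.

Our scheme of maximum principle, commutator and method of continuity follows the works above. The new points are these.

1. **The Schauder estimate comes directly from finite differences.** At its maximum, a function $v$ exceeds its mean over a ball of radius $r$ by at most $Cr^\alpha(-Lv)$. If $v=\delta_h^4u$, that mean is at most $C(|h|/r)\|\delta_h^3u\|_0$. Third and fourth differences define the same norm, so the mean can be absorbed. This applies at once to the variable-coefficient operator. It needs no frequency decomposition, compactness argument, heat kernel or freezing of coefficients.
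2. **The case $\alpha=1$ is settled.** The estimate needs no cancellation, and (B) is exactly the condition for the regularity of $\partial_tu$.

Time regularity follows by translation, so no semigroup theory is needed either.

Deriving Schauder estimates from the maximum principle for differences goes back to Brandt [Br] for second-order equations. Lemma 5(ii) is a linear form of the nonlinear maximum principle of Constantin and Vicol [CV], which was used for first differences in [CTV]. The uniqueness argument in Section 7 is that of Stroock and Varadhan [SV].

We quote three textbook results: the description of $\mathcal C^\sigma$ by differences, the method of continuity, and the general existence theorem for martingale problems. Theorem 3 also uses the closed graph theorem.

## 3. Function spaces

For non-integer $\sigma$, $\mathcal C^\sigma$ is the usual Hölder space. For every integer $m>\sigma>0$ and bounded continuous $u$,

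$$
\|u\|_\sigma\asymp\|u\|_0+[u]_{\sigma,m},\qquad [u]_{\sigma,m}=\sup_{h\ne0}|h|^{-\sigma}\|\delta_h^mu\|_0; \tag{1}
$$

see [Tr, §§2.5.7, 2.5.12]. The comparison of $m=3$ with $m=4$, on which our argument rests, is elementary. Indeed, $\delta_{2h}=\delta_h(2+\delta_h)$ gives $8\delta_h^3=\delta_{2h}^3-(12+6\delta_h+\delta_h^2)\delta_h^4$. Hence $(8-2^\sigma)[u]_{\sigma,3}\le28[u]_{\sigma,4}$ for $u\in\mathcal C^\sigma$ and $\sigma<3$.

From (1) and $\|\delta_h^mu\|_0\le2^m\|u\|_0$ we get

$$
\|u\|_\beta\le C\|u\|_0^{1-\beta/\sigma}\|u\|_\sigma^{\beta/\sigma},\qquad0<\beta<\sigma. \tag{2}
$$

Moreover,

$$
C_0\cap\mathcal C^\tau\subset X^s\qquad\text{for }0<s<\tau. \tag{3}
$$

To see this, cut off and mollify. The approximations are bounded in $\mathcal C^\tau$ and converge uniformly, so they converge in $\mathcal C^s$ by (2).

From now on, fix $s\in(0,\tau)$ and put $\sigma=s+\alpha<3$. Also fix $\beta\in(\alpha,\sigma)$ with $\beta<2$, and with $\beta<1$ if $\alpha<1$. Taylor's formula and (H2) give

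$$
\|D_yu\|_0\le C\min(1,|y|^\beta)\|u\|_\beta,\qquad \Lambda:=\int\min(1,|y|^\beta)K(y)\,dy<\infty. \tag{4}
$$

## 4. The a priori estimate

In this section we use only (H1) and $\Lambda<\infty$. Constants depend on $k$ only through $c_0$, $r_0$ and an upper bound for $\Lambda$.

**Lemma 4.** *The operator $L:X^\beta\to C_0$ is bounded. For $1\le m\le4$,*

$$
\|\delta_h^mLu-L\delta_h^mu\|_0\le C|h|^\tau\|u\|_\beta.
$$

*Proof.* The first claim follows from (4) and dominated convergence. By (4) again,

$$
(Lu)(x+h)-L\big(u(\cdot+h)\big)(x)=\int D_yu(x+h)\big(k(x+h,y)-k(x,y)\big)\,dy
$$

is bounded by $C\Lambda|h|^\tau\|u\|_\beta$. The operator $\delta_h^m$ is a fixed linear combination of the translations by $0,h,\dots,mh$. ∎

**Lemma 5.** *Let $v\in U^\beta$ and $g=\partial_tv-Lv$.*

*(i) We have $\|v\|_0\le T\|g\|_0$. If $g\ge0$, then $v\ge0$.*

*(ii) If $v=\delta_hw$ with $w$ bounded and continuous, then for $0<r\le r_0$,*

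$$
\|v\|_0\le 2n\frac{|h|}{r}\|w\|_0+Cr^\alpha\|g\|_0.
$$

*Proof.* Since $v\in C(C_0)$, we have $v(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. So the positive suprema below are attained. If $x_0$ maximizes $v(t_0,\cdot)$, any gradient term vanishes there, and

$$
-Lv(t_0,x_0)=\int\big(v(t_0,x_0)-v(t_0,x_0+y)\big)k(x_0,y)\,dy, \tag{5}
$$

with a nonnegative integrand.

(i) Let $a>\sup g$, and note that $\sup g\ge0$ because $g\in C(C_0)$. At a positive maximum of $v-at$ we would have $t_0>0$, $\partial_tv\ge a$ and $Lv\le0$. This gives $g\ge a$, a contradiction. Thus $v\le T\sup g$. Apply this to $v$ and $-v$.

(ii) Changing signs if necessary, we may assume $\|v\|_0=v(t_0,x_0)>0$. Then $t_0>0$, so $\partial_tv(t_0,x_0)\ge0$. In (5), keep only the ball $B_r$, on which $k\ge c_0r^{-n-\alpha}$. This gives

$$
\|g\|_0\ge c_0|B_1|\,r^{-\alpha}\Big(\|v\|_0-\frac1{|B_r|}\int_{x_0+B_r}\delta_hw(t_0,z)\,dz\Big).
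$$

The last integral is the difference of the integrals of $w(t_0,\cdot)$ over two balls of radius $r$ whose centres are $|h|$ apart. The symmetric difference of these balls has volume at most $2n(|h|/r)|B_r|$. ∎

**Proposition 6.** *If $u\in U^\sigma$ and $f=\partial_tu-Lu\in C(X^s)$, then $\|u\|_\sigma\le C\|f\|_s$.*

*Proof.* Let $N\ge1$ and $0<|h|\le r_0/N$. The function $v=\delta_h^4u$ satisfies

$$
\partial_tv-Lv=g:=\delta_h^4f+(\delta_h^4Lu-L\delta_h^4u).
$$

By Lemma 4, $\|g\|_0\le C|h|^s(\|f\|_s+\|u\|_\beta)$. Also $v=\delta_hw$ with $w=\delta_h^3u$. Since $\sigma<3$, (1) gives $\|w\|_0\le C|h|^\sigma\|u\|_\sigma$. Lemma 5(ii) with $r=N|h|$ now yields

$$
|h|^{-\sigma}\|\delta_h^4u\|_0\le \frac CN\|u\|_\sigma+CN^\alpha\big(\|f\|_s+\|u\|_\beta\big).
$$

For $|h|>r_0/N$, the left side is at most $16(N/r_0)^\sigma\|u\|_0$. Hence, by (1) with $m=4$,

$$
\|u\|_\sigma\le\frac CN\|u\|_\sigma+C_N\big(\|f\|_s+\|u\|_\beta\big),
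$$

where $C$ does not depend on $N$. Fix $N$ with $C/N\le\frac13$. By (2) and Young's inequality, $C_N\|u\|_\beta\le\frac13\|u\|_\sigma+C'\|u\|_0$. Finally, $\|u\|_0\le T\|f\|_0$ by Lemma 5(i). ∎

## 5. Boundedness of $L$

For $0<r\le1$ put $Q_r(v)=\|v\|_0+r^\beta\|v\|_\beta$. Terms containing $b_r$ are omitted below when $\alpha<1$. We have

$$
Lv+b_r\cdot\nabla v=\int_{|y|\le r}D_yv\;k\,dy+\int_{|y|>r}\delta_yv\;k\,dy,
$$

so (4) and (H2) give

$$
\|Lv+b_r\cdot\nabla v\|_0\le Cr^{-\alpha}Q_r(v). \tag{6}
$$

If $\alpha\ge1$, the identity $y\cdot\nabla v=\delta_yv-D_yv$ for $|y|=r$ gives $r\|\nabla v\|_0\le CQ_r(v)$. Therefore

$$
\|Lv\|_0\le C\big(r^{-\alpha}+r^{-1}\|b_r\|_0\big)Q_r(v). \tag{7}
$$

**Lemma 7.** *Under (B), the operator $L:X^{s+\alpha}\to X^s$ is bounded.*

*Proof.* We have $\|b_r\|_0\le Cr^{1-\alpha}$, by (H2) if $\alpha>1$ and by (B) if $\alpha=1$. So (7) becomes $\|Lv\|_0\le Cr^{-\alpha}Q_r(v)$.

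Let $u\in C_c^\infty$, $\rho\in\{s,\tau\}$ and $0<r=|h|\le1$. By (1) and (2), $Q_r(\delta_h^4u)\le Cr^{\rho+\alpha}\|u\|_{\rho+\alpha}$. With Lemma 4, this gives

$$
\|\delta_h^4Lu\|_0\le\|L\delta_h^4u\|_0+C|h|^\tau\|u\|_\beta\le C|h|^\rho\|u\|_{\rho+\alpha}.
$$

Since also $\|Lu\|_0\le C\|u\|_\beta$, we obtain $\|Lu\|_\rho\le C\|u\|_{\rho+\alpha}$. The case $\rho=\tau$ and (3) show that $Lu\in X^s$. The case $\rho=s$ and density finish the proof. ∎

## 6. Proof of Theorem 1

**Part (a).** Uniqueness and nonnegativity follow from Lemma 5(i), and the estimate is Proposition 6. It remains to prove existence.

Let $\mathcal R$ be the space of those $f\in C(X^s)$ that have a solution in $U^\sigma$. It is closed in $C(X^s)$. Indeed, if $f_j\in\mathcal R$ converge, then the solutions $u_j$ converge in $C(X^\sigma)$ by Proposition 6, and $\partial_tu_j=Lu_j+f_j$ converge in $C(C_0)$.

The products $f=q(t)\phi(x)$, with $q$ continuous and $\phi\in C_c^\infty$, span a dense subspace of $C(X^s)$. So it suffices to show that these lie in $\mathcal R$.

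*Step 1: a model operator.* For $0<\gamma<2$, let $A_\gamma$ be the operator of order $\gamma$ with kernel $|y|^{-n-\gamma}\mathbf 1_{\{|y|\le1\}}$. It satisfies (B) by symmetry. On the Schwartz space $\mathcal S$, the operator $-A_\alpha$ is the Fourier multiplier

$$
p(\xi)=\int_{|y|\le1}\big(1-\cos(y\cdot\xi)\big)|y|^{-n-\alpha}dy\ge0.
$$

This function is even and smooth, and it and all its derivatives grow at most polynomially. Thus $\hat u(t)=\hat\phi\int_0^te^{-(t-t')p}q(t')\,dt'$ defines a real solution $u\in C^1(\mathcal S)$ for $f=q\phi$, with $u(0)=0$. This proves (a) for $L=A_\alpha$.

*Step 2: operators satisfying (B).* Let

$$
E=\{u\in C(X^\sigma)\cap C^1(X^s):u(0)=0\},\qquad\|u\|_E=\|u\|_\sigma+\|\partial_tu\|_s.
$$

Under (B), every solution in $U^\sigma$ with $f\in C(X^s)$ lies in $E$, by Lemma 7 and the equation. For $\lambda\in[0,1]$ put

$$
P_\lambda=\partial_t-\lambda L-(1-\lambda)A_\alpha .
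$$

These operators are bounded from $E$ to $C(X^s)$ by Lemma 7. Their kernels satisfy (H1) and (H2) uniformly in $\lambda$. Hence Proposition 6 and Lemma 7 give $\|u\|_E\le C\|P_\lambda u\|_s$, uniformly in $\lambda$.

The method of continuity [GT, Theorem 5.2] says that, on a segment of bounded operators between Banach spaces with such a uniform bound, one endpoint is onto if the other is. By Step 1, $P_0$ is onto. Hence so is $P_1$.

*Step 3: $\alpha=1$ without (B).* Let $f=q\phi$. Choose $\gamma\in(1,\beta)$ with $s':=s+\gamma-1<\tau$. For $0<\varepsilon\le1$, the operator $L+\varepsilon A_\gamma$ satisfies (H1) and (H2) with order $\gamma\neq1$. Step 2 gives $u_\varepsilon\in U^{s+\gamma}=U^{s'+1}$ with

$$
\partial_tu_\varepsilon-Lu_\varepsilon=f+\varepsilon A_\gamma u_\varepsilon .
$$

The operator $L+\varepsilon A_\gamma$ also satisfies (H1) with order $1$ and the original $c_0,r_0$. Its constant $\Lambda$ is bounded uniformly in $\varepsilon$, because $\gamma<\beta$. Proposition 6, with order $1$ and exponent $s'$, therefore gives $\|u_\varepsilon\|_{s+\gamma}\le C\|f\|_{s'}$ uniformly in $\varepsilon$.

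By Lemma 7, $A_\gamma u_\varepsilon$ is bounded in $C(X^s)$. So the elements $f+\varepsilon A_\gamma u_\varepsilon$ of $\mathcal R$ converge to $f$, and $f\in\mathcal R$.

**Part (b).** Extend $u$ and $f$ by zero to $t<0$, and let $0<a\le T$. Since $\partial_tu(0)=f(0)=0$, the function $u(\cdot-a)$ lies in $U^\sigma$. It is the solution for $f(\cdot-a)$. By (a),

$$
\|u-u(\cdot-a)\|_\sigma\le C\|f-f(\cdot-a)\|_s\le Ca^\theta\|f\|_{C^\theta(X^s)}.
$$

So $u\in C^\theta(X^\sigma)$. Under (B) we have $u\in E$, and $\partial_tu=Lu+f\in C^\theta(X^s)$ by Lemma 7. ∎

## 7. Proof of Theorem 2

**Existence.** As in [AK], we use a general existence theorem, which involves no ellipticity [EK, Chapter 4, Theorems 5.4 and 3.8]:

> Let $A:C_c^\infty\to C_0$ be linear, with $A\phi(x_0)\le0$ whenever $\phi(x_0)=\sup\phi\ge0$. Suppose there are $\chi_j\in C_c^\infty$ with $\chi_j\to1$ and $A\chi_j\to0$ boundedly and pointwise. Then, for every initial law, the martingale problem for $A$ has a solution with càdlàg paths in $\mathbb R^n$.

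The first hypotheses hold for $L$ by Lemma 4 and (5). For the last, take $\chi_j=\chi(\cdot/j)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The norms $\|\chi_j\|_\beta$ are bounded and $D_y\chi_j(x)\to0$, so (4) and dominated convergence apply.

**Uniqueness.** Take any solution, a time $a\ge0$ and a bounded $\mathcal F_a$-measurable variable $Z$. Put $\nu_t(\psi)=\mathbb E[Z\psi(\Pi_{a+t})]$. The martingale property gives

$$
\nu_t(\psi)=\nu_0(\psi)+\int_0^t\nu_{t'}(L\psi)\,dt'
$$

for $\psi\in C_c^\infty$. By Lemma 4 this extends to $\psi\in X^\beta$. The functionals $\nu_t$ are uniformly bounded on $C_0$. So $t\mapsto\nu_t(\psi)$ is continuous for every $\psi\in C_0$, and has derivative $\nu_t(L\psi)$ if $\psi\in X^\beta$.

Let $\phi\in C_c^\infty$ and $T>0$. Let $u$ be the solution from Theorem 1(a) with $f(t)\equiv\phi$, and put $w(t)=u(T-t)$. From

$$
\nu_{t'}(w(t'))-\nu_t(w(t))=\nu_{t'}\big(w(t')-w(t)\big)+(\nu_{t'}-\nu_t)(w(t))
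$$

we get $\frac d{dt}\nu_t(w(t))=\nu_t(\partial_tw+Lw)=-\nu_t(\phi)$. Since $w(T)=0$, integration gives

$$
\int_0^T\mathbb E[Z\phi(\Pi_{a+t})]\,dt=\mathbb E[Z\,u(T,\Pi_a)]. \tag{8}
$$

Suppose two solutions give the same law to $(\Pi_{t_0},\dots,\Pi_{t_j})$, where $0=t_0<\dots<t_j=a$. For $j=0$ this holds by assumption. If $Z$ is a bounded measurable function of this vector, the right side of (8) is the same for both solutions, for every $T$. Differentiating in $T$ shows that $\mathbb E[Z\phi(\Pi_{a+T})]$ is also the same. By induction all finite-dimensional distributions agree, so the two laws coincide. ∎

## 8. Necessity of (B)

This section is not used in the proofs of Theorems 1 and 2. Let $\alpha=1$.

Take $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. The kernel

$$
k(x,y)=\zeta(y)\big(2+y_1/|y|\big)|y|^{-n-1}+e^{-|y|}
$$

satisfies all the assumptions of [AK], but $|b_r|$ grows like $\log(1/r)$. The step of [AK] that fails for this kernel is Lemma 2.13. Its proof bounds $|e^{iz}-1-iz|$ by $Cz^2/(1+z^2)$, whereas this function grows linearly.

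**Proof of Theorem 3.** Suppose that $u\in C^{1,\theta}(X^s)$ for every $f\in C^\theta(X^s)$ with $f(0)=0$. We deduce (B). By Theorem 1(a) and Lemma 4, the map $f\mapsto\partial_tu$ is continuous into $C(C_0)$. The closed graph theorem therefore gives

$$
\|\partial_tu\|_{C^\theta(X^s)}\le C\|f\|_{C^\theta(X^s)}. \tag{9}
$$

This extends to complex-valued functions. We test it on a wave packet.

Fix $r\in(0,1]$ and put $M=\|b_r\|_0$. Constants below do not depend on $r$, and we may assume $M\ge\max(1,2\pi/T)$. Choose $x_0$ with $|b_r(x_0)|\ge M/2$. Fix $0\le\eta\in C_c^\infty(B_1)$ with $\eta(0)=1$, and set

$$
\xi=\frac{b_r(x_0)}{|b_r(x_0)|},\qquad\omega=-\frac{|b_r(x_0)|}r,\qquad
w(x)=e^{i\xi\cdot(x-x_0)/r}\,\eta\Big(\frac{x-x_0}{\sqrt r}\Big),\qquad G=i\omega w-Lw.
$$

Since $\|\nabla^jw\|_0\le C_jr^{-j}$, (2) gives $Q_r(w)\le C$ and $Q_r(\delta_hw)\le C(|h|/r)^\tau$. Since $w(x_0)=1$ and $w(x_0+\pi r\xi)\le0$, we have $\|w\|_s\ge cr^{-s}$.

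By (6),

$$
G=\frac ir\big(b_r-b_r(x_0)\big)\cdot\xi\;w+O(Mr^{-1/2})+O(r^{-1}).
$$

By (H2), $\|b_r\|_\tau\le C\log(2/r)$. Also, $w$ is supported in $|x-x_0|\le\sqrt r$. Hence $\|G\|_0\le C/r$.

By Lemma 4, (7) and $\beta<1+\tau$,

$$
\|\delta_hG\|_0\le|\omega|\,\|\delta_hw\|_0+\|L\delta_hw\|_0+C|h|^\tau\|w\|_\beta\le CMr^{-1-\tau}|h|^\tau.
$$

So $G\in X^s$ by (3), and $\|G\|_s\le CM^{s/\tau}r^{-1-s}$ by (2).

Now take $u=t^2e^{i\omega t}w$, which is the solution for $f=e^{i\omega t}(t^2G+2tw)$. Since $|\omega|\ge\pi/T$,

$$
\|f\|_{C^\theta(X^s)}\le C|\omega|^\theta\big(\|G\|_s+\|w\|_s\big).
$$

Comparing $\partial_tu$ at the times $T$ and $T-\pi/|\omega|$ gives

$$
\|\partial_tu\|_{C^\theta(X^s)}\ge c|\omega|^{1+\theta}\|w\|_s.
$$

Thus (9) implies

$$
\frac M{2r}\le|\omega|\le C\Big(1+\frac{\|G\|_s}{\|w\|_s}\Big)\le\frac{CM^{s/\tau}}r.
$$

Since $s<\tau$, this bounds $M$ independently of $r$, which is (B). ∎
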